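# On a frequency-averaged Maxwell–Woodroofe condition and the invariance principle for stochastic acceleration

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider a particle on the torus, accelerated by a weak random force that is stationary in time and by an independent Brownian noise of arbitrarily small relative intensity. We prove that its velocity converges to the quasilinear diffusion under a projective condition of Maxwell–Woodroofe type, required only on average over the frequency, in $\mathbb L^4$. The convergence holds conditionally on the force, in probability. The force need not be mixing in the sense of Rosenblatt, Markovian or Gaussian, and it may have long memory. Both the exponent in the condition and the order four are optimal. In particular, it is enough that the conditional expectation of the potential given the past decays like $t^{-\gamma}$ in $\mathbb L^4$ with $\gamma>1/4$, and the conclusion can fail for $\gamma=1/4$. The corresponding threshold for partial sums is $1/2$.

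## 1. Introduction

Martingale approximation, which goes back to Gordin [12], has led to sharp conditions in the central limit theorem for stationary sequences. Let $S_n=X_1+\dots+X_n$, and let $\mathbb E_0$ denote conditional expectation given the past. Maxwell and Woodroofe [18] proved the central limit theorem under
$$\sum_{n\ge1}n^{-3/2}\|\mathbb E_0S_n\|_2<\infty. \tag{1.1}$$
Peligrad and Utev [20] obtained the invariance principle and showed that (1.1) is optimal. Cuny and Merlevède [4] proved that this invariance principle is quenched. On the scale of powers, (1.1) asks that $\|\mathbb E_0S_n\|_2=O(n^{1/2-\eta})$ for some $\eta>0$, as in Derriennic and Lin [5]. It holds if $\|\mathbb E_0X_n\|_2=O(n^{-\gamma})$ with $\gamma>1/2$.

Much less is known when the stationary process drives a nonlinear motion. The basic example is stochastic acceleration, for which we need some notation.

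**Notation 1.1.** Let $(\theta_t)$ be an ergodic measurable flow preserving a probability $\mathbb P$ on $(\Omega,\mathcal A)$. Let $\mathcal F_t=\theta_t^{-1}\mathcal F_0$ be a nondecreasing filtration, and put $\mathbb E_t=\mathbb E(\cdot\,|\mathcal F_t)$. The torus $\mathbb T^d=(\mathbb R/2\pi\mathbb Z)^d$ carries its Haar probability.

A *stationary potential* is a real adapted field $U(t,x)=U(0,x)\circ\theta_t$ with zero mean in $x$, continuous in $t$ with values in $C^\infty(\mathbb T^d)$, such that $\sup_{0\le t\le1}\|U(t)\|_{C^m}$ has all its moments finite for every $m$. We write $F=-\nabla U$ and
$$U(t,x)=\sum_{k\ne0}U_k(t)e^{ik\cdot x},\qquad S_{k,t}(\lambda)=\int_0^tU_k(s)e^{i\lambda s}\,ds.$$
For a random function $Y$ of $\lambda\in\mathbb R$, we set $|||Y|||_q=(\int_{\mathbb R}\mathbb E|Y(\lambda)|^q\,d\lambda)^{1/q}$. The symbol $\ll$ denotes an inequality up to a constant factor.

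Given $\kappa\ge0$ and a small $\varepsilon>0$, the particle obeys
$$dX_t=V_t\,dt,\qquad dV_t=\varepsilon F(t,X_t)\,dt+\varepsilon\sqrt{2\kappa}\,dB_t, \tag{1.2}$$
where $B$ is an independent Brownian motion that models collisions. The quasilinear theory of plasma physics predicts that $V_{t/\varepsilon^2}$ converges to a diffusion whose coefficient is given by the spectrum of the force at the resonant frequencies $k\cdot v$.

Limit theorems of this kind, with $\kappa=0$, were proved for static fields by Kesten and Papanicolaou [14], Dürr, Goldstein and Lebowitz [6] and Komorowski and Ryzhik [16]. For time-dependent fields we refer to Cogburn and Ellison [3], Poupaud and Vasseur [22], Elskens and Pardoux [7] and Bardos and Besse [1]. These works rely on rapid mixing, on independence at a distance, or on a white noise structure. Slowly decaying correlations have been treated in related kinetic problems by using a Gaussian structure; see Gomez [11]. We know of no sharp dependence condition for (1.2).

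It is not obvious what such a condition should be. The impulse received along a straight line of velocity $v$ is a combination of the Fourier integrals $S_{k,t}(k\cdot v)$. Peligrad and Wu [21] showed that the Fourier sums of a regular stationary sequence satisfy the central limit theorem at almost every frequency, without any projective rate. Since the velocity has a density, one could hope that (1.2) needs no rate either. On the other hand, the particle sweeps through whole intervals of frequencies, so (1.1) might be needed at each of them.

We show that the answer lies in between. For every $\kappa>0$, the invariance principle holds (Theorem 2.2) as soon as, for some $\eta>0$,
$$\sup_k|||\mathbb E_0S_{k,t}|||_4\ll t^{1/2-\eta},\qquad t\ge1. \tag{1.3}$$
It can fail if $\eta=0$, or if the order $4$ is lowered (Theorem 2.4). In dimension $d\ge2$ we also assume that the limiting coefficient is bounded.

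The main difficulty is the predictable part of the force. It is far too large to be bounded by the triangle inequality, and it may remain predictable long after the trajectory has ceased to be close to a straight line. We control it by an inequality valid for every realization of the force (Theorem 4.4).

Section 2 contains the main results and Section 3 gives applications. The proofs are in Section 4, except for that of Theorem 4.4, which occupies Appendix A. Two auxiliary lemmas are in Appendix B.

## 2. Main results

**Notation 2.1.** The initial state $(X_0,V_0)$ has a probability density $f_0$. The initial state, $B$ and $\mathcal A$ are independent. We put $Z=(X,V)$ and $V^\varepsilon(t)=V_{t/\varepsilon^2}$ for $t\in[0,1]$. Expectation over $(Z_0,B)$ for a fixed potential is denoted by $E^\omega$. The word *annealed* refers to $\mathbb EE^\omega$.

### 2.1. The invariance principle

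We shall see that, under (1.3), the limits
$$s_k(\lambda)=\lim_{n\to\infty}2^{-n}\,\mathbb E|S_{k,2^n}(\lambda)|^2$$
exist in $\mathbb L^2(\mathbb R)$. Up to a factor $2\pi$, they are the spectral densities of the modes $U_k$. The quasilinear diffusion matrix is
$$D(v)=\frac12\sum_{k\ne0}s_k(k\cdot v)\,k\otimes k. \tag{2.1}$$
This series converges in $\mathbb L^2_{\rm loc}(\mathbb R^d)$, and in $\mathbb L^2(\mathbb R)$ if $d=1$.

Let $V^0$ be the diffusion with generator $A=\operatorname{div}((\kappa+D)\nabla)$, started from the law of $V_0$. Precisely, $V^0$ is associated with the closure in $\mathbb L^2(dv)$ of the form $\int(\kappa+D)\nabla\varphi\cdot\nabla\varphi\,dv$ on $C_c^\infty(\mathbb R^d)$; see [9]. For $\kappa>0$, it does not explode if $D$ is bounded. Neither does it explode if $d=1$, because $\int dv/(\kappa+D)$ then diverges at both ends.

**Theorem 2.2.** *Let $\kappa>0$ and let $U$ be a stationary potential satisfying (1.3). If $d\ge2$, assume also that $D$ is bounded. Then, for every initial density and every bounded continuous function $\Phi$ on $C([0,1],\mathbb R^d)$,*
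$$E^\omega\Phi(V^\varepsilon)\longrightarrow E\,\Phi(V^0)\quad\text{in $\mathbb P$-probability, as }\varepsilon\to0.$$

**Remark 2.3.** The Brownian term can itself be realized by a potential. Indeed, the force $\sqrt{2\kappa}\,(\cos X^i\,dB^i+\sin X^i\,d\widetilde B^i)_{i\le d}$, with $\widetilde B$ an independent copy of $B$, gives the same law by Lévy's theorem. So the annealed conclusion also applies to a Hamiltonian particle whose potential is the sum of $U$ and of an arbitrarily small white noise.

### 2.2. Optimality

**Theorem 2.4.** *Let $d=1$. In each of the following cases there is a bounded stationary potential with the stated properties for which the annealed laws of $V^\varepsilon$ are not tight in $C([0,1],\mathbb R)$.*

(i) *For any given $\kappa>0$: for every $q\in(2,4]$ and $t\ge1$,*
$$\sup_k\|\mathbb E_0U_k(t)\|_q\ll t^{-1/q},\qquad \sup_k|||\mathbb E_0S_{k,t}|||_q\ll t^{1-2/q}.$$

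(ii) *For $\kappa=0$: $\sup_k\|\mathbb E_0U_k(t)\|_4\ll t^{-\gamma}$ for every $\gamma<1/2$. In particular, (1.3) holds.*

Part (i) with $q=4$ shows that $\eta=0$ is not allowed in (1.3). With $q<4$ it shows that the order cannot be lowered. Part (ii) shows that the assumption $\kappa>0$ cannot be removed.

We do not determine the optimal condition for $\kappa=0$, so Theorem 2.2 does not contain the results quoted in the Introduction. We also leave open whether its conclusion holds almost surely.

## 3. Applications

### 3.1. A criterion on single variables

Let $q\ge2$ and $1/q+1/q'=1$. The Hausdorff–Young and Minkowski inequalities give, for any measurable process $G$ and any interval $I$,
$$\Big|\Big|\Big|\int_IG(s)e^{i\lambda s}ds\Big|\Big|\Big|_q\ll\Big(\int_I\|G(s)\|_q^{q'}ds\Big)^{1/q'}. \tag{3.1}$$
Taking $G=\mathbb E_0U_k$, we obtain the following criterion. Its exponent is optimal by Theorem 2.4(i).

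**Corollary 3.1.** *Condition (1.3) holds if $\sup_k\|\mathbb E_0U_k(t)\|_4\ll t^{-\gamma}$ for some $\gamma>1/4$.*

For instance, let $d=1$, $3/4<\alpha<1$ and $U(t,x)=\xi(t)\cos x$, where
$$\xi(t)=\int_{-\infty}^t(1+t-s)^{-\alpha}\cos(v_0(t-s))\,dW_s$$
for a Brownian motion $W$. The corollary applies with $\gamma=\alpha-1/2$. Here $D$ has singularities of order $|v\mp v_0|^{2\alpha-2}$, and the impulse along a line of velocity $v_0$ is superdiffusive. The velocity of the particle nevertheless converges to a diffusion.

### 3.2. Mixing potentials

Let $\alpha(t)$ and $\rho(t)$ be the strong mixing and maximal correlation coefficients between $\mathcal F_0$ and $\sigma(U(s),s\ge t)$.

**Corollary 3.2.** *Assume that $\mathbb EU=0$. Then (1.3) holds if $\rho(t)\ll t^{-a}$ for some $a>0$. It also holds if $U$ is bounded and $\alpha(t)\ll t^{-a}$ for some $a>1$.*

*Proof.* In the second case $\|\mathbb E_0U_k(t)\|_4^4\ll\|\mathbb E_0U_k(t)\|_1\ll\alpha(t)$, and Corollary 3.1 applies.

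In the first case we use Shao's inequality [23]: a centered sequence $(Y_i)$ with $\sum_j\rho^{1/2}(2^j)<\infty$ satisfies $\|Y_1+\dots+Y_n\|_4\ll\sqrt n\max_i\|Y_i\|_4$. Thus $\|S_{k,n}(\lambda)\|_4\ll\sqrt n\,\|S_{k,1}(\lambda)\|_4$. By interpolation, $\|\mathbb E_0Y\|_4\le(2\rho(m))^{1/2}\|Y\|_4$ when $Y$ is centered and depends only on times after $m$. Splitting $S_{k,n}$ at $m=\lfloor\sqrt n\rfloor$ and using (3.1) on unit intervals gives $|||\mathbb E_0S_{k,t}|||_4\ll t^{1/4}+t^{1/2-a/4}$. ∎

### 3.3. The quasilinear equation

For a fixed potential, the density of $Z_t$ solves
$$\partial_tf+v\cdot\nabla_xf+\varepsilon F\cdot\nabla_vf=\kappa\varepsilon^2\Delta_vf.$$
Under the assumptions of Theorem 2.2, $\int f(t/\varepsilon^2,x,\cdot)\,dx$ therefore converges weakly, in probability, to the solution of $\partial_t\varrho=\operatorname{div}((\kappa+D)\nabla\varrho)$ given by the semigroup of $A$. No average over the realizations of the force is taken.

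## 4. Proofs of the main results

Until Section 4.2 we assume (1.3) and $\kappa>0$. By approximation in $\mathbb L^1$, we may assume that $f_0$ is bounded.

Since $\|U_k(0)\|_4\ll|k|^{-m}$ for every $m$, (3.1) gives $|||\mathbb E_0S_{k,t}|||_4\ll|k|^{-m}t^{3/4}$. Take a geometric mean of this bound, with a small weight, and of (1.3). After decreasing $\eta$, we may then assume that $\eta\le1/4$ and
$$\|U_k(0)\|_4\le a_k,\qquad|||\mathbb E_0S_{k,t}|||_4\le a_kt^{1/2-\eta}\quad(t\ge1), \tag{4.1}$$
where $a_k$ decays faster than any power of $|k|$.

A *dyadic number* is an integer power of $2$. A *dyadic interval* has the form $I=[nh,(n+1)h)$ with $h$ dyadic and $n\ge0$ an integer. Its left endpoint is $t_I$, and $I^*$ is the dyadic interval of length $2h$ containing it. We write $\widehat G(I)=\int_IG(s)e^{i\lambda s}ds$. For dyadic $\ell\ge1$, let
$$U^{(\ell)}(t)=\mathbb E_{t_I}U(t)\qquad\text{for }t\in I,\ |I|=\ell.$$

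We shall use repeatedly that, for a bounded set $K\subset\mathbb R^d$, one has $\int_K|g(k\cdot v)|\,dv\ll\int_{\mathbb R}|g|$ uniformly in $k\neq0$.

**Lemma 4.1.** *For every dyadic interval $I$,*
$$|||\widehat{U_k}(I)|||_4\ll a_k\min(|I|^{1/2},|I|^{3/4}).$$
*If $|I|\ge\ell$, then also $|||\widehat{U^{(\ell)}_k}(I)|||_4\ll a_k|I|^{1/2}\ell^{-\eta}$.*

*Proof.* We use a dyadic decomposition, as in [20]. For martingale differences $d_i$, the Burkholder and Minkowski inequalities give $|||\sum d_i|||_4^2\ll\sum|||d_i|||_4^2$.

Let $m$ be dyadic with $1\le m<|I|$. The Fourier integrals of $U_k^{(m)}-U_k^{(2m)}$ over the dyadic subintervals of $I$ of length $2m$ are martingale differences. By (4.1), each has norm $\ll a_km^{1/2-\eta}$, so their sum has norm $\ll a_k|I|^{1/2}m^{-\eta}$. Summing over $m\ge\ell$ and applying (4.1) to $U_k^{(|I|)}$ proves the second bound.

The first bound is (3.1) when $|I|\le1$. Otherwise take $\ell=1$ in the second bound, and note that the integrals of $U_k-U_k^{(1)}$ over unit intervals are martingale differences of norm $\ll a_k$. ∎

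**Lemma 4.2.** *As $\ell\to\infty$ along dyadic numbers, $\ell^{-1}\mathbb E_0|S_{k,\ell}|^2$ converges in $\mathbb L^2(\Omega\times\mathbb R)$ to a nonrandom function $s_k$, with $\|s_k\|_2\ll a_k^2$. Moreover, for every bounded $K$,*
$$D^{(\ell)}(v):=\frac1{2\ell}\sum_k\mathbb E_0|S_{k,\ell}-\mathbb E_0S_{k,\ell}|^2(k\cdot v)\;k\otimes k\ \longrightarrow\ D(v)\quad\text{in }\mathbb L^2(\Omega\times K).$$

*Proof.* We average the conditional expectations, as Gordin and Peligrad do in [13]. Fix a dyadic $M\ge1$ and set
$$R(t)=\frac1M\int_0^M\mathbb E_{t-\sigma}U_k(t)\,d\sigma,\qquad G=U_k-R.$$
The process $R$ is the average of the processes $U_k^{(M)}$ built on all translates of the grid $M\mathbb Z$. Hence Lemma 4.1 and stationarity give
$$\limsup_\ell\ \ell^{-1/2}|||\widehat R([0,\ell))|||_4\ll a_kM^{-\eta}. \tag{4.2}$$

The function $\ell^{-1}\mathbb E_0|\widehat G([0,\ell))|^2$ is the Fourier transform of the Hermitian function equal, for $0\le u\le \ell$, to
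$$\ell^{-1}\,\mathbb E_0\int_0^{\ell-u}G(s+u)\overline{G(s)}\,ds.$$
Since $G$ is adapted and $\mathbb E_{t-M}G(t)=0$, this vanishes for $u>M$. For $u\le M$ it is bounded in $\mathbb L^2(\Omega)$ and, by the mean ergodic theorem, converges there to a constant. By Plancherel's theorem, $\ell^{-1}\mathbb E_0|\widehat G([0,\ell))|^2$ has a nonrandom limit in $\mathbb L^2(\Omega\times\mathbb R)$.

Letting $M\to\infty$, the first assertion follows from (4.2) and Lemma 4.1. The second follows from (4.1) and dominated convergence in $k$. ∎

Fix $p\in(4/3,2)$ by $\nu:=1/p-1/2=\eta^2/100$. For a vector field $G(t,x)$, let $N^m_I(G,v)$ be the $p$-variation norm on $I$ of the $C^m(\mathbb T^d)$-valued path
$$t\longmapsto\int_0^tG(s,\cdot+sv)\,ds.$$
We write $N_I=N_I^5$.

**Lemma 4.3.** *Let $r=-\nabla U^{(\ell)}$, let $I$ be dyadic of length $h\ge\ell$, and let $K$ be bounded. Then*
$$\|N_I(F,\cdot)\|_{\mathbb L^4(\Omega\times K)}\ll h^{1/2+\nu},\qquad\|N_I(r,\cdot)\|_{\mathbb L^4(\Omega\times K)}\ll h^{1/2+\nu}\ell^{-2\eta^2}.$$

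*Proof.* Up to a null set, every subinterval of $I$ is a disjoint union of dyadic intervals, with at most two of each length. By the Minkowski and Hölder inequalities, each variation norm in the statement is therefore
$$\ll\sum_k|k|^6\sum_{u\le h}(h/u)^\nu\,Q_{k,u}(k\cdot v),\qquad Q_{k,u}=\Big(\sum_{J\subset I,\,|J|=u}|\widehat G(J)|^2\Big)^{1/2}.$$
Here $u$ and $J$ are dyadic, and $G$ is $U_k$ or $U_k^{(\ell)}$ respectively. As $0<\nu<1/4$, it suffices to prove that
$$\|Q_{k,u}(k\cdot v)\|_{\mathbb L^4(\Omega\times K)}\ll a_kh^{1/2}\min(1,u^{1/4}),$$
with an additional factor $\ell^{-2\eta^2}$ when $G=U_k^{(\ell)}$.

Lemma 4.1 gives this for $G=U_k$, and for $G=U_k^{(\ell)}$ when $u\ge\ell$. Let $G=U_k^{(\ell)}$ and $\ell^{2\eta}\le u<\ell$. Then $\widehat G(J)$ is a conditional expectation of $\mathbb E_{t_J}\widehat{U_k}(J)$, so (4.1) gives $|||\widehat G(J)|||_4\le a_ku^{1/2}\ell^{-2\eta^2}$, which is enough.

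Finally let $u<\ell^{2\eta}$. Take a dyadic interval $L$ of length $\ell$ and a step function $g=\sum_{J\subset L,\,|J|=u}c_J\mathbf 1_J$ with $\sum|c_J|^2=1$. Its Fourier transform at $\mu$ has modulus $\ll u|P(u\mu)|/(1+|u\mu|)$, where $P$ is a trigonometric polynomial of mean square one. Its $\mathbb L^{4/3}(\mathbb R)$ norm is thus $\ll u^{1/4}$. By Parseval's formula and duality, for every $\lambda$,
$$\sum_{J\subset L,\,|J|=u}|\widehat G(J)(\lambda)|^2\ll u^{1/2}\|\widehat G(L)\|^2_{\mathbb L^4(\mathbb R)}.$$
Summing over $L\subset I$ and using (4.1), we get the bound $a_kh^{1/2}u^{1/4}\ell^{-\eta}$. This is at most $a_kh^{1/2}\min(1,u^{1/4})\ell^{-\eta/2}$, and $\eta/2\ge2\eta^2$. ∎

### 4.1. Proof of Theorem 2.2

We begin with two estimates in which the force is deterministic. Let $\tau$ be the largest dyadic number not exceeding $\varepsilon^{-2/3}$, and put
$$\mathcal D=\partial_t+v\cdot\nabla_x+\varepsilon F\cdot\nabla_v.$$
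All functions of $(t,x,v)$ below are smooth in $(x,v)$ and, together with their derivatives in $(x,v)$, piecewise continuous in $t$.

**Theorem 4.4.** *Let $F$ and $r$ be deterministic vector fields, with $\int r(t,x)\,dx=0$ for all $t$, and let $\psi\in C_c^\infty(\mathbb R^d,\mathbb R^d)$. Let $\Lambda\ge1$ bound the $C^5$ norms of $F(t)$ and $r(t)$ for $t\le\varepsilon^{-2}+2\tau$. There are $c_0=c_0(d)>0$ and a ball $K=K(\psi)$ with the following property. If $\ell\in[1,\tau]$ is dyadic and $\varepsilon\ell^2\Lambda\le c_0$, then the solution of (1.2) satisfies*
$$E^\omega\sup_{t\le\varepsilon^{-2}}\Big|\varepsilon\int_0^tr(s,X_s)\cdot\psi(V_s)\,ds\Big|\ll\varepsilon^{1/3}\Lambda+\sum_{\ell\le h\le\tau}\Big(\varepsilon^2\sum_{|I|=h}\int_KN_I(r,v)^2\Big(1+\frac{N_{I^*}(F,v)^2}h\Big)dv\Big)^{1/2}.$$
*The sums run over dyadic $h$ and over the dyadic intervals meeting $[0,\varepsilon^{-2}]$. The constant depends only on $d,p,\kappa,\psi$ and $f_0$.*

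The proof is given in Appendix A. The second estimate is a simple form of velocity averaging (compare [10]).

**Lemma 4.5.** *Let $g(t,x,v)$ have zero mean in $x$ and vanish for $v$ outside a fixed ball. If $|F|\le\Lambda$ on $[0,\varepsilon^{-2}]$, with $\Lambda\ge1$, then*
$$E^\omega\sup_{t\le\varepsilon^{-2}}\Big|\varepsilon^2\int_0^tg(s,Z_s)\,ds\Big|\ll\varepsilon^{1/3}\Lambda\sup_{t\le \varepsilon^{-2}}\|g(t)\|_{C^1}.$$

*Proof.* Normalize the supremum to be $1$, and extend $g$ by zero after time $\varepsilon^{-2}$. By Lemma B.2, $g=\operatorname{div}_xQ$ with $Q$ bounded in $C^1$. Write $g^\sigma(t,x,v)=g(t+\sigma,x+\sigma v,v)$, and use the same notation for other functions. Let $h=\varepsilon^{-1/3}$ and $u=\int_0^hg^\sigma d\sigma$. Then $|u|\le h$ and $|\nabla_vu|\ll h^2$. Since $(\partial_t+v\cdot\nabla_x)u=g^h-g$, we have
$$g=-\mathcal Du+\varepsilon F\cdot\nabla_vu+h^{-1}\operatorname{div}_v(Q^h)-h^{-1}(\operatorname{div}_vQ)^h.$$
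Apply Lemma B.1 to the first and third terms, and bound the other two pointwise. The total is $\ll\varepsilon^2h^2+\varepsilon\Lambda h^2+h^{-1}$. ∎

From now on, $\ell$ is the largest dyadic number not exceeding $\varepsilon^{-1/100}$, and a *block* is a dyadic interval of length $\ell$. For $s$ in a block $I$, put $D^\varepsilon_s=D^{(\ell)}\circ\theta_{t_I}$.

We write $Y\prec y$ if all annealed $\mathbb L^n$ norms of $Y$ are $\ll\varepsilon^{-\delta}y$ for every $\delta>0$. A uniform bound of this type survives taking the maximum of polynomially many variables. Hence, with $r=-\nabla U^{(\ell)}$, we may take $\Lambda\prec1$ in the two estimates above. Also, the oscillation of $V$ on a block is $\prec\varepsilon\ell$.

**Proposition 4.6.** *Let $\varphi\in C_c^\infty(\mathbb R^d)$. For $t\le\varepsilon^{-2}$,*
$$\varphi(V_t)-\varphi(V_0)=M_t+\varepsilon\sqrt{2\kappa}\int_0^t\nabla\varphi(V_s)\cdot dB_s+\varepsilon^2\int_0^t\operatorname{div}\big((\kappa+D^\varepsilon_s)\nabla\varphi\big)(V_s)\,ds+R_t,$$
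*where the following hold.*

(a) *$E^\omega\sup_t|R_t|\to0$ in probability.*

(b) *$M_t=\sum_{I\subset[0,t]}d_I$, where the $d_I$, indexed by blocks, are annealed martingale differences with $\|d_I\|_4\ll\varepsilon\sqrt\ell$ and $\max_I|d_I|\prec\varepsilon\ell$.*

(c) *If $\Psi$ is a functional of $(V_\sigma)_{\sigma\le s}$ with $|\Psi|\le1$, then $\sup_{t\ge s}|E^\omega[\Psi\,(M_t-M_s)]|\to0$ in probability. Here $s$ and $\Psi$ may depend on $\varepsilon$.*

*Proof.* By Itô's formula, we have to study $\varepsilon\int_0^tF(s,X_s)\cdot\nabla\varphi(V_s)\,ds$. Write $F=r+G$.

*The predictable part.* The condition $\varepsilon\ell^2\Lambda\le c_0$ holds with probability tending to one. By Lemma 4.3 and the Cauchy–Schwarz inequality, the sum over $h$ in Theorem 4.4 has expectation $\ll\tau^{2\nu}\ell^{-2\eta^2}$. This tends to zero by the choice of $\nu$ and $\ell$. So the contribution of $r$ goes into $R$.

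*The martingale part.* For $t$ in a block $I$, set
$$u(t,x,v)=\nabla\varphi(v)\cdot\int_t^{t_I+\ell}G(\sigma,x+(\sigma-t)v)\,d\sigma.$$
Then $\|u(t)\|_{C^j}\prec\ell^{j+1}$ and $(\partial_t+v\cdot\nabla_x)u=-G\cdot\nabla\varphi$. For a fixed potential, Itô's formula gives
$$\varepsilon\int_IG\cdot\nabla\varphi\,dt=d_I+\varepsilon^2\int_IF\cdot\nabla_vu\,dt+\kappa\varepsilon^3\int_I\Delta_vu\,dt+\varepsilon^2\sqrt{2\kappa}\int_I\nabla_vu\cdot dB,$$
where $d_I=\varepsilon u(t_I,Z_{t_I})$. The partial sums over blocks of the last two terms are $\prec\varepsilon\ell^3$, uniformly in $t$. So are the contributions of an incomplete last block.

Let $b(t,v)=\int F\cdot\nabla_vu\,dx$. By Lemma 4.5, replacing $F\cdot\nabla_vu$ by $b$ costs $\prec\varepsilon^{1/3}\ell^3$ in $E^\omega$-mean. We have $\int_Ib\,dt=\operatorname{div}(\Gamma_I\nabla\varphi)$, where
$$\Gamma_I(v)=\iint_{t<\sigma,\ t,\sigma\in I}\int F(t,x+tv)\otimes G(\sigma,x+\sigma v)\,dx\,dt\,d\sigma.$$
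On $I$, the field $r$ is $\mathcal F_{t_I}$-measurable and $\mathbb E_{t_I}G=0$. We may thus replace $F$ by $G$ when computing $\mathbb E_{t_I}\Gamma_I$. Expanding in Fourier series and pairing $k$ with $-k$ gives $\mathbb E_{t_I}\Gamma_I=\ell D^\varepsilon_{t_I}$.

Put $\widetilde b=b-\operatorname{div}(D^\varepsilon\nabla\varphi)$. Its $C^1$ norm is $\prec\ell^3$. Replacing $V_t$ by $V_{t_I}$ in $\varepsilon^2\int\widetilde b(t,V_t)\,dt$ therefore costs $\prec\varepsilon\ell^4$. The variables $\varepsilon^2\int_I\widetilde b(t,V_{t_I})\,dt$ are martingale differences for the filtration $\mathcal F_t\vee\sigma(Z_0,B_s,s\le t)$. By Doob's inequality, the maximum of their partial sums tends to zero in $\mathbb L^2$. This proves (a).

The $d_I$ are martingale differences for the same filtration. For a fixed potential, the density of $Z_{t_I}$ is at most $\|f_0\|_\infty$, because the flow preserves volume (see Lemma B.1). So (b) follows from Lemma 4.1.

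*Self-averaging.* For blocks $I\subset[s,\varepsilon^{-2}]$, put $m_I=E^\omega[\Psi d_I]$. The block containing $s$ is negligible. The $m_I$ are martingale differences under $\mathbb P$, since the measure $E^\omega[\Psi;Z_{t_I}\in\cdot\,]$ is $\mathcal F_{t_I}$-measurable. It suffices to show that $\mathbb E\sum m_I^2\to0$. For a fixed potential, define
$$g(t,x,v)=\operatorname{sign}(m_I)\,\ell^{-1}u\big(t_I,x-(t-t_I)v,v\big)$$
on each such block, and $g=0$ elsewhere. This function has zero mean in $x$, and its $C^1$ norm is $\prec\ell$. Moreover, $\varepsilon\int_Ig(t,Z_t)\,dt-\operatorname{sign}(m_I)d_I\prec\varepsilon^2\ell^3$. Lemma 4.5 yields
$$\sum_I|m_I|\prec\varepsilon^{-2/3}\ell+\ell^2.$$
As $\max_I|m_I|\prec\varepsilon\ell$, we conclude that $\sum m_I^2\prec\varepsilon^{1/3}\ell^2$. ∎

We now complete the proof of Theorem 2.2. In what follows, times are macroscopic and $\langle\cdot,\cdot\rangle$ is the inner product of $\mathbb L^2(dv)$.

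*Finite-dimensional distributions.* Fix $s$, and let $\Psi$ be a functional of $(V^\varepsilon(\sigma))_{\sigma\le s}$ with $|\Psi|\le1$. For $t\ge s$, let $\varrho_t$ be the density of $E^\omega[\Psi;V^\varepsilon(t)\in\cdot\,]$. It is bounded in $\mathbb L^1\cap\mathbb L^\infty$. By Lemma B.1 and duality, $\int_s^1\|\nabla\varrho_t\|_2^2\,dt\ll1$. These bounds are uniform in $\varepsilon$ and in the potential.

Proposition 4.6 and Lemma 4.2 give, for $\varphi\in C_c^\infty$ and uniformly in $t$,
$$\langle\varrho_t-\varrho_s,\varphi\rangle=-\int_s^t\langle\nabla\varrho_\sigma,(\kappa+D)\nabla\varphi\rangle\,d\sigma+o_{\mathbb P}(1). \tag{4.3}$$

We claim that every $\varphi\in\operatorname{Dom}A$ is an $\mathbb L^2$ limit of functions $\varphi_n\in C_c^\infty$ such that $(\kappa+D)\nabla\varphi_n\to(\kappa+D)\nabla\varphi$ in $\mathbb L^2$. This is clear if $D$ is bounded, since $\varphi\in H^1$. Let $d=1$ and $j=(\kappa+D)\varphi'$. Then $j'=A\varphi\in\mathbb L^2$, and on each unit interval $J$,
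$$\Big(\int_J|j|\Big)^2\le\int_J(\kappa+D)\int_J(\kappa+D)\varphi'^2\ll1.$$
So $j$ is bounded, and hence so is $\varphi'$. Mollifying and truncating $\varphi$ gives a sequence converging in $H^1$ with uniformly bounded derivatives. Since $D\in\mathbb L^2$, the claim follows by dominated convergence.

Thus (4.3) extends to $\varphi\in\operatorname{Dom}A$, and becomes
$$\langle\varrho_t-\varrho_s,\varphi\rangle=\int_s^t\langle\varrho_\sigma,A\varphi\rangle\,d\sigma+o_{\mathbb P}(1).$$
For $\varphi\in\operatorname{Dom}A^2$, applying this twice gives
$$\langle\varrho_{\sigma+\delta},\varphi\rangle=\langle\varrho_\sigma,e^{\delta A}\varphi\rangle+O(\delta^2\|A^2\varphi\|_2)+o_{\mathbb P}(1).$$
Iterate with $\delta=(t-s)/n$, let $\varepsilon\to0$, and then let $n\to\infty$. We find that $\langle\varrho_t,\varphi\rangle-\langle\varrho_s,e^{(t-s)A}\varphi\rangle\to0$ in probability. By density this holds for all $\varphi\in\mathbb L^2$. By induction on the number of times, $E^\omega\prod_i\varphi_i(V^\varepsilon(s_i))$ converges in probability to $E\prod_i\varphi_i(V^0(s_i))$ whenever $\varphi_i\in\mathbb L^2\cap\mathbb L^\infty$.

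*Tightness.* For $\varphi\in C_c^\infty$, we check that the annealed laws of $\varphi(V^\varepsilon)$ are tight. The Brownian integral in Proposition 4.6 is tight. The linear interpolation of $M$ is tight by (b), Burkholder's inequality and Kolmogorov's criterion.

For the drift, choose $\Xi\in C_c^\infty$ within $\delta$ of $(\kappa+D)\nabla\varphi$ in $\mathbb L^2$. By Lemmas B.1 and 4.2, the mean uniform distance between the drift and the uniformly Lipschitz process $\int_0^t\operatorname{div}\Xi(V^\varepsilon(s))\,ds$ is $\ll\delta+o(1)$. As $\delta$ is arbitrary, the drift is tight.

Consequently the annealed laws of $V^\varepsilon$ are tight as laws of continuous paths in the one-point compactification of $\mathbb R^d$. By Markov's inequality and the preceding step, the conditional laws converge in probability on that path space to the law of $V^0$. Since $V^0$ does not explode, they converge on $C([0,1],\mathbb R^d)$. ∎

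### 4.2. Proof of Theorem 2.4

The mechanism is the phase stability used in particle accelerators [19]: an accelerating potential well carries trapped particles with it. We shake the well at random. This makes it hard to predict, but does not release the particles.

*Construction.* Let $a,b$ be smooth functions on $\mathbb T$ with zero mean, such that $a(y)=y^2/2$ and $b(y)=y$ for $|y|\le1$. Let $\sigma$ be smooth, equal to $0$ on $(-\infty,0]$ and to $1$ on $[1,\infty)$. Put $c=1/(64(1+\kappa))$ and $T_j=2^j$, for $j$ large enough that $cT_j^2>2$. Let $\beta_j=1$ in case (i), and $\beta_j=jT_j^{-1/2}$ in case (ii).

A *cycle of type $j$* has length $cT^2$, where $T=T_j$. With time counted from the start of the cycle, the potential is
$$U(t,x)=\beta_j\chi(t)\big[a(x-Y_t)-T^2\ddot Y_t\,b(x-Y_t)\big],\qquad Y_t=\Theta+wt+\frac{t^2}{2T^2}+\sum_{i\ge0}\Theta_i\,\sigma(t/T-i).$$
Here $\Theta$ and the $\Theta_i$ are uniform on $[0,2\pi]$, $w$ is standard normal, and all are independent. The continuous function $\chi$ takes values in $[0,1]$, vanishes at both ends of the cycle, and equals $1$ at distance at least $1$ from them. Since $T^2\ddot Y$ is bounded, each $x$-derivative of $U$ is bounded uniformly in $j$.

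Concatenate independent cycles, choosing type $j$ with probability $\pi_j$ proportional to $\beta_j^{-2}T_j^{-3}$. The mean length $\mu$ is finite. We take the stationary version, which is ergodic as a suspension of a Bernoulli shift, with its natural filtration. The cycle covering time $0$ has type $j$ with probability proportional to $\beta_j^{-2}T_j^{-1}$.

*Projective bounds.* If the cycle covering $t>0$ starts after time $0$, averaging over its phase $\Theta$ annihilates $U(t)$. Suppose instead that the same cycle, of type $j$, covers $0$ and $t\ge2T_j$. Then one of the steps $\Theta_i\sigma(\cdot/T_j-i)$ takes place entirely in $[0,t]$. The past of $U$ does not depend on this $\Theta_i$, and averaging over it again annihilates $U(t)$. Hence
$$\sup_k\|\mathbb E_0U_k(t)\|_q^q\ll\sum_{j:\,T_j>t/2}\beta_j^{q-2}T_j^{-1}.$$
In case (i) this is $\ll1/t$. In case (ii), with $q=4$, it is $\ll t^{-2}\log^2(2+t)$. Together with (3.1), this gives the stated bounds.

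*Failure of tightness.* Take $\varepsilon=1/(\beta_jT^2)$, with $T=T_j$ and $j\to\infty$. During a cycle of type $j$, put $y=X-Y$ and $\zeta=y+iT(V-\dot Y)$. As long as $|y|\le1$, we have $\varepsilon F=\chi\,(\ddot Y-y/T^2)$. Therefore
$$d\zeta=-\frac iT\,\zeta\,dt+e(t)\,dt+iT\varepsilon\sqrt{2\kappa}\,dB,$$
where $e$ vanishes when $\chi=1$, and $\int|e|\,dt\ll1/T$.

The martingale part of $e^{it/T}\zeta$ has total variance $2\kappa c$ in case (i), and vanishes in case (ii). By Doob's inequality, its modulus stays below $1/4$ with probability at least $1/2$. Suppose that this happens and that $|\zeta|\le1/2$ initially. Then $|\zeta|<1$ throughout the cycle, and $V$ increases by $c+O(1/T)$. We call this event a *ride*. Its macroscopic duration is $c\beta_j^{-2}T^{-2}$, which tends to zero.

Suppose that the laws of $V^\varepsilon$ are tight, and choose $R$ such that $\sup|V^\varepsilon|\le R$ with probability at least $1/2$. If $|V|\le R$ at the start of a cycle, then, given the past, this cycle is a ride with probability at least $c_R\pi_j/T=c_R'\varepsilon^2$. The factor $1/T$ is the cost of choosing $\Theta$ and $w$ so that $|\zeta|\le1/2$.

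The first $n=\lfloor\varepsilon^{-2}/(2\mu)\rfloor$ cycles starting after time $0$ end before time $\varepsilon^{-2}$ with probability tending to one. Let $P_j$ be the probability that one of them is a ride. Decomposing according to the first ride,
$$P_j\ge nc_R'\varepsilon^2\big(\tfrac12-o(1)-P_j\big).$$
Thus $\liminf P_j>0$. With probability bounded away from zero, $V^\varepsilon$ moves by at least $c/2$ in a vanishing time. This contradicts tightness. ∎

## Appendix A. Proof of Theorem 4.4

We shall write $\varepsilon r\cdot\psi=\mathcal Du+\varepsilon^2\operatorname{div}_vH$ and apply Lemma B.1. The construction is carried out on tiles of length $h$ in time and $1/h$ in velocity, chosen so that the motion is almost free on each of them. Such tiles are borrowed from time-frequency analysis [8]. Measuring a vector field through its integrals along a reference path is in the spirit of Catellier and Gubinelli [2].

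We first note that
$$N_I^m(G,v)\ll N_I^{m+1}(G,w)\qquad\text{if }|v-w|\ll1/|I|. \tag{A.1}$$
Indeed, let $W(t,x)=\int_{t_I}^tG(s,x+sw)\,ds$ and $e=v-w$. Then (A.1) follows from the identity
$$\int_{t_I}^tG(s,x+sv)\,ds=W(t,x+te)-\int_{t_I}^t(e\cdot\nabla)W(s,x+se)\,ds.$$

**Lemma A.1.** *Let $C_1=2+2\sqrt d$. There are $c_0,C_2>0$, depending only on $d$, with the following property. Let $|I|=h$ and $\varepsilon hN_I^4(F,w)\le c_0$. Let $\vartheta$ be a smooth vector field supported in $\{|v-w|\le C_1/h\}$, with $|\nabla^j\vartheta|\ll h^j$ for $j\le3$. Then, for $t\in I$,*
$$\varepsilon r\cdot\vartheta=\mathcal Du+\varepsilon^2\operatorname{div}_vH,$$
*where $u$ and $H$ vanish for $|v-w|\ge C_2/h$, the function $u$ vanishes at both ends of $I$, and*
$$|u|+h^{-1}|\nabla_vu|+\varepsilon^2h^2|H|\ll\varepsilon N_I^3(r,w).$$

*Proof.* Use the variables $s=(t-t_I)/h\in[0,1]$, $y=x-tw$ and $\xi=h(v-w)$. Set
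$$\mathsf W(s,y)=\varepsilon h\int_{t_I}^tF(\sigma,y+\sigma w)\,d\sigma,\qquad\mathsf R(s,y)=\varepsilon\int_{t_I}^tr(\sigma,y+\sigma w)\,d\sigma.$$
The $p$-variation of $\mathsf W$ in $C^4$ is at most $c_0$. That of $\mathsf R$ in $C^3$ is $\delta:=\varepsilon N_I^3(r,w)$. As a function of $\xi$, the field $\vartheta$ is bounded in $C^3$. We have
$$h\mathcal D=\partial_s+\xi\cdot\nabla_y+\partial_s\mathsf W\cdot\nabla_\xi,$$
and, with $\widetilde H=\varepsilon^2h^2H$, the equation to be solved is
$$\partial_s\mathsf R\cdot\vartheta=h\mathcal Du+\operatorname{div}_\xi\widetilde H. \tag{A.2}$$

*The flow.* Let $\Phi_s(z)=(y_s,\xi_s)$ be the characteristic flow of $h\mathcal D$. It preserves volume. In the variable $\zeta=\xi-\mathsf W(s,y)$, its equations are
$$\dot y=\zeta+\mathsf W,\qquad\dot\zeta=-\big((\zeta+\mathsf W)\cdot\nabla\big)\mathsf W.$$
On bounded sets this field differs from $(\zeta,0)$ by $O(c_0)$ in $C^3$. Let $\mathcal O=\mathbb T^d\times[-C_1-2,C_1+2]^d$. For $c_0$ small, Gronwall's lemma gives three facts:

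- Every trajectory meeting the support of $\vartheta$ starts with $|\xi|\le C_1+1$.
- On $\mathcal O$, the map $\Phi_s$ is within $O(c_0)$ of the free flow $(y,\xi)\mapsto(y+s\xi,\xi)$ in $C^3$.
- The path $s\mapsto(y_s,\zeta_s)$ is Lipschitz with values in $C^3(\mathcal O)$, with a bounded constant.

It follows that $\xi_s=\zeta_s+\mathsf W(s,y_s)$, and hence $\vartheta(\xi_s)$, has bounded $p$-variation in $C^2(\mathcal O)$. Similarly, the path
$$q_s=\int_0^s(\partial_\sigma\mathsf R)(\sigma,y_\sigma)\,d\sigma=\mathsf R(s,y_s)-\int_0^s(\xi_\sigma\cdot\nabla)\mathsf R(\sigma,y_\sigma)\,d\sigma$$
has $p$-variation $\ll\delta$ in $C^2(\mathcal O)$.

Young's inequality [24] states that $\|\int f\,dg\|\le C_p(\|f_0\|+\|f\|_{p\text{-var}})\|g\|_{p\text{-var}}$ for $p<2$. It holds for paths in any Banach algebra. Therefore
$$G_s:=\int_0^s\vartheta(\xi_\sigma)\cdot dq_\sigma=\int_0^s(\partial_\sigma\mathsf R\cdot\vartheta)\circ\Phi_\sigma\,d\sigma$$
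satisfies $\|G_s\|_{C^2}\ll\delta$. Since $\Phi_\sigma$ preserves volume and $r$ has zero mean in $x$, we have $\int G_1\,dz=0$. By Lemma B.2, $G_1=\operatorname{div}_zY$, where $Y$ is supported in $\mathcal O$ and $\|Y\|_{C^2}\ll\delta$.

*From a full divergence to a divergence in velocity.* Let $J_s$ be the $2d\times d$ matrix formed by the last $d$ columns of $(D\Phi_s)^{-1}$. By volume preservation,
$$(\operatorname{div}_\xi\widetilde H)\circ\Phi_s=\operatorname{div}_z\big(J_s\,\widetilde H\circ\Phi_s\big).$$
Let $\Gamma=\int_0^1J_sJ_s^{\mathsf T}ds$. For the free flow,
$$J_s=\begin{pmatrix}-s\,\mathrm{Id}\\ \mathrm{Id}\end{pmatrix},\qquad\Gamma=\begin{pmatrix}\frac13\mathrm{Id}&-\frac12\mathrm{Id}\\-\frac12\mathrm{Id}&\mathrm{Id}\end{pmatrix},$$
and this matrix is positive definite. So, for $c_0$ small, both $J_s$ and $\Gamma^{-1}$ are bounded in $C^2(\mathcal O)$. Define
$$\widetilde H\circ\Phi_s=J_s^{\mathsf T}\Gamma^{-1}Y,\qquad u\circ\Phi_s=G_s-\int_0^s\operatorname{div}_z\big(J_\sigma J_\sigma^{\mathsf T}\Gamma^{-1}Y\big)\,d\sigma.$$
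Differentiating in $s$ gives (A.2). The function $u$ vanishes at $s=0$, and at $s=1$ because $G_1=\operatorname{div}_zY$. Finally, $\|u\|_{C^1}+\|\widetilde H\|_\infty\ll\delta$ in the rescaled variables, which is the asserted bound. ∎

*Choice of the tiles.* For a dyadic interval $I$ of length $h$, let
$$\mathcal G_I=\{w:\ \varepsilon hN_I^4(F,w)\le c_0\}.$$
Then $\mathcal G_{I^*}\subset\mathcal G_I$. If $h=\ell$, then $\mathcal G_I=\mathbb R^d$, because $N_I^4(F,w)\le\ell\Lambda$. By mollification, choose $\chi_I:\mathbb R^d\to[0,1]$ equal to $1$ on $\mathcal G_I$, supported within distance $2/h$ of $\mathcal G_I$, and such that $|\nabla^j\chi_I|\ll h^j$. Put
$$\omega_I=\chi_I-\chi_{I^*}\quad\text{if }\ell\le h<\tau,\qquad\omega_I=\chi_I\quad\text{if }h=\tau.$$
These functions have three properties:

- For every $t$, $\sum_{I\ni t}\omega_I=1$.
- The support of $\omega_I$ lies within distance $2/h$ of $\mathcal G_I$.
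- If $h<\tau$, then $\omega_I$ vanishes on $\mathcal G_{I^*}$.

Split $\omega_I\psi$ by a smooth partition of unity subordinate to a grid of cubes of side $2/h$. Each nonzero piece $\vartheta$ satisfies the assumptions of Lemma A.1 for some $w\in\mathcal G_I$. By (A.1), the corresponding functions satisfy, at each point of their support,
$$|u|\ll\varepsilon h\Lambda,\qquad|\nabla_vu|\ll\varepsilon h\,N_I(r,v),\qquad|H|\ll\frac{N_I(r,v)}{\varepsilon h^2}.$$

As $h\le\tau$, we have $\varepsilon h\le h^{-1/2}$. If $h=\tau$, we also have $1/(\varepsilon h^2)\ll h^{-1/2}$. If $h<\tau$, the support of $\vartheta$ contains a point outside $\mathcal G_{I^*}$. By (A.1), $1/(\varepsilon h)\ll N_{I^*}(F,v)$ then holds on the whole support of $H$. In all cases,
$$|\nabla_vu|+|H|\ll\frac{N_I(r,v)}{\sqrt h}\Big(1+\frac{N_{I^*}(F,v)}{\sqrt h}\Big). \tag{A.3}$$

Now add up all the pieces. We obtain $\varepsilon r\cdot\psi=\mathcal Du+\varepsilon^2\operatorname{div}_vH$, where $u$ is continuous in time and $|u|\ll\varepsilon\tau\Lambda\le\varepsilon^{1/3}\Lambda$. For each $h$, the supports of the pieces have bounded overlap and their velocities lie in a fixed ball $K$. The theorem follows from (A.3), Lemma B.1 and the triangle inequality over $h$. ∎

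## Appendix B. Auxiliary results

The first lemma is a form of the inequality of Kipnis and Varadhan [15], proved by the forward-backward decomposition of Lyons and Zheng [17]. Put
$$\|H\|_\varepsilon^2=\varepsilon^2\int_0^{\varepsilon^{-2}}\!\!\iint|H|^2\,dx\,dv\,dt.$$

**Lemma B.1.** *Let $F$ be deterministic, $\kappa>0$ and $f_0$ bounded. Let $H$ and $u$ have compact support in $v$, with $u$ continuous and piecewise $C^1$ in time. Then*
$$E^\omega\sup_{t\le\varepsilon^{-2}}\Big|\varepsilon^2\int_0^t\operatorname{div}_vH(s,Z_s)\,ds\Big|\ll\|H\|_\varepsilon,$$
$$E^\omega\sup_{t\le\varepsilon^{-2}}\Big|\int_0^t\mathcal Du(s,Z_s)\,ds\Big|\ll\sup|u|+\|\nabla_vu\|_\varepsilon.$$
*The constants depend only on $\kappa$ and $\|f_0\|_2$.*

*Proof.* By the Cauchy–Schwarz inequality, it suffices to give $\mathbb L^2$ bounds for the stochastic integrals below when $Z_0$ is distributed according to Lebesgue measure.

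Subtracting $\varepsilon\sqrt{2\kappa}B$ from $V$ turns (1.2) into a divergence-free ordinary differential equation. So $Z_0\mapsto Z_t$ preserves volume for each Brownian path. In particular, $Z_{\varepsilon^{-2}}$ is Lebesgue distributed and independent of $B$, and $Z_s$ is a function of $Z_{\varepsilon^{-2}}$ and of the increments of $B$ after $s$.

Doob's inequality therefore applies to both the forward and the backward Itô integrals $\varepsilon\int H(s,Z_s)\cdot dB_s$. Their maximal functions have $\mathbb L^2$ norm $\ll\|H\|_\varepsilon$. The backward integral minus the forward one is the covariation $\varepsilon^2\sqrt{2\kappa}\int\operatorname{div}_vH\,ds$. This is classical when $H$ is a step function of time, and it follows in general by approximation. This proves the first inequality.

The second follows from Itô's formula,
$$du(t,Z_t)=(\mathcal Du+\kappa\varepsilon^2\Delta_vu)\,dt+\varepsilon\sqrt{2\kappa}\,\nabla_vu\cdot dB,$$
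and from the preceding bounds with $H=\nabla_vu$. ∎

**Lemma B.2.** *Let $g$ be smooth on $\mathbb T^d\times\mathbb R^n$, where $n\ge0$, with zero integral and support in $\mathbb T^d\times[-R,R]^n$. Then $g=\operatorname{div}Y$ for a field $Y$ that depends linearly on $g$, is supported in the same set, and satisfies $\|Y\|_{C^m}\ll\|g\|_{C^m}$ for every $m\ge0$.*

*Proof.* Let $\Pi_i$ integrate out the $i$th variable and multiply by a fixed smooth probability density in that variable. This density is constant for a periodic variable and is supported in $[-R,R]$ otherwise. Then
$$g=\sum_i(1-\Pi_i)\Pi_{i-1}\cdots\Pi_1g.$$
The $i$th term has zero integral in the $i$th variable. Take for $Y_i$ its primitive in that variable. ∎
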